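\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf Linearly Stable Wormholes with Non-Exotic Matter in Energy-Momentum Squared Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs traversable wormholes in the model $f(R,\mathbf{T}^2)=R+\eta(\mathbf{T}^2)^n$ of energy-momentum squared gravity, for every $\eta\neq0$ and $n>1/2$. The metric is given in closed form. It is analytic and geodesically complete, with two asymptotically flat ends of positive mass. The source consists of a fluid, a scalar field and a magnetic field, and it satisfies the null, weak, strong and dominant energy conditions everywhere. We choose the matter Lagrangian so that the squared term turns the fluid into a non-propagating cuscuton. We then prove that the conserved energy of the coupled metric and matter perturbations is positive in both parities and in every multipole, including the monopole and dipole. These wormholes therefore have no ghost and no exponentially growing mode.
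\end{abstract}
{\bf Keywords:} Energy-momentum squared gravity; Wormhole solutions; Energy conditions; Linear stability.

\section{Introduction}

Cosmic acceleration and the singularities of general relativity (GR) have prompted many modifications of the Einstein-Hilbert action. Energy-momentum squared gravity (EMSG) adds a function of $\mathbf{T}^2=T_{\alpha\beta}T^{\alpha\beta}$ \cite{KK}. The source of curvature then differs from the energy-momentum tensor of matter, so the theory can admit geometries that GR excludes for ordinary sources.

A traversable wormhole (WH) is one such geometry \cite{MT}. In GR its throat needs matter that violates the null energy condition (NEC), and this matter usually makes the WH unstable. A viable solution has to overcome both difficulties.

Sharif and Gul \cite{SG} used Noether symmetries to study WHs with an isotropic fluid in a minimally coupled EMSG model. They examined the null and weak energy conditions graphically. They assessed stability through the Tolman-Oppenheimer-Volkov equation, which tests equilibrium but not the response to a disturbance. Rosa, Ganiyeva and Lobo \cite{RGL} later found anisotropic solutions that obey all four energy conditions. They solved for the matter variables point by point and matched the result to a Schwarzschild exterior. Dynamical stability was not established in these works.

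Stability has also proved difficult outside EMSG. Phantom scalar WHs have growing radial modes, with or without charge \cite{GGS}, and Bl\'azquez-Salcedo et al. \cite{BS} recently found a nonradial instability as well. Bronnikov et al. \cite{BLNS} obtained a WH that is stable under radial and axial perturbations, but left the polar sector open. Bronnikov and Ibadov \cite{BI} studied the monopole stability of trapped-ghost WHs. In beyond Horndeski theory, ghost and gradient instabilities can be avoided at high momenta, while tachyonic instabilities remain unconstrained \cite{FH,MRV}. Sadhukhan \cite{Sad} examined some polar multipoles of the Maldacena-Milekhin-Popov WH \cite{MMP}, leaving its stability as a whole open.

In this paper, we construct exact EMSG wormholes that satisfy all four energy conditions, and we prove their linear stability in every multipole. We know of no earlier asymptotically flat traversable WH, in EMSG or elsewhere, whose full perturbation energy has been proved positive.

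We use several known ideas. Akarsu et al. \cite{Ak} showed that minimally coupled EMSG is GR with a redefined matter Lagrangian. The cuscuton is due to Afshordi, Chung and Geshnizjani \cite{ACG}, and Boruah et al. \cite{Bor} used it to violate the NEC stably in cosmology. Non-propagating scalars were proposed as WH sources in \cite{NN,NS}. The nearly extremal magnetic throat follows \cite{MMP}, and our energy method follows Moncrief \cite{Mon} and Hollands and Wald \cite{HW}.

Section \textbf{2} gives the field equations and explains why an isotropic fluid alone is not enough. Section \textbf{3} introduces the effective Lagrangian. Section \textbf{4} presents the solutions and their matter content, and section \textbf{5} proves stability. The last section discusses the result and its limitations.

\section{Energy-Momentum Squared Gravity}

In units $8\pi G=1$, we take the action
\begin{equation}\label{action}
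S=\int\Big[\frac12\big(R+\eta(\mathbf{T}^2)^n\big)+L_m\Big]\sqrt{-g}\,d^4x,
\qquad
T_{\alpha\beta}=L_mg_{\alpha\beta}-2\frac{\partial L_m}{\partial g^{\alpha\beta}},
\end{equation}
with $\eta\neq0$ and $n>1/2$. The matter Lagrangian contains no derivatives of the metric. All field equations therefore coincide with those of GR with the matter Lagrangian \cite{Ak}
\begin{equation}\label{pde}
L_{eff}=L_m+\frac{\eta}{2}(\mathbf{T}^2)^n .
\end{equation}
In particular,
\begin{equation}
G_{\alpha\beta}=T^{eff}_{\alpha\beta}=T_{\alpha\beta}+\frac{\eta}{2}(\mathbf{T}^2)^ng_{\alpha\beta}
-n\eta(\mathbf{T}^2)^{n-1}\frac{\partial\mathbf{T}^2}{\partial g^{\alpha\beta}} .
\end{equation}
The last term contains the second metric derivative of $L_m$. It is often dropped for fluids, but the action requires it and we keep it. Its effect can be large. For a barotropic fluid with $L_m=p$, sound speed $c_s$ and $n=1$, Eq.(\ref{pde}) gives
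\[
\rho^{eff}+p^{eff}=(\rho+p)\big[1+\eta(3p+\rho/c_s^2)\big].
\]
Thus even a dilute fluid can have negative effective inertia.

We consider the static spherically symmetric metric
\begin{equation}\label{metric}
ds^2=-N(x)^2dt^2+dx^2+r(x)^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad x\in\mathbb{R},
\end{equation}
and denote $d/dx$ by a prime. A WH has $N>0$, a throat where $r'=0$ and $r''>0$, and $r\to\infty$ at both ends. The field equations are
\begin{eqnarray}\nonumber
&&\rho^{eff}=\frac{1-r'^2}{r^2}-\frac{2r''}{r},\qquad
p_r^{eff}=\frac{r'^2-1}{r^2}+\frac{2r'N'}{rN},\\\label{einstein}
&&p_t^{eff}=\frac{N''}{N}+\frac{r''}{r}+\frac{r'N'}{rN}.
\end{eqnarray}
The effective tensor must violate the NEC at the throat. As in \cite{SG,RGL}, we impose the energy conditions on the matter tensor $T_{\alpha\beta}$. With $i=r,t$, they are
\begin{eqnarray}\nonumber
&&\mathbb{NEC}:\ \rho+p_i\geq0,\qquad \mathbb{WEC}:\ \rho+p_i\geq0,\ \rho\geq0,\\\nonumber
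&&\mathbb{SEC}:\ \rho+p_i\geq0,\ \rho+p_r+2p_t\geq0,\qquad \mathbb{DEC}:\ \rho\geq|p_i|.
\end{eqnarray}

If both ends are asymptotically flat, $Nr$ has a minimum. At that point Eqs.(\ref{einstein}) give
\[
p_t^{eff}-p_r^{eff}=\frac{(Nr)''}{Nr}+\frac{1+2r'^2}{r^2}>0 .
\]
This is the no-go theorem of Bronnikov, Baleevskikh and Skvortsova \cite{BBS}. An isotropic fluid has an isotropic effective tensor, whether or not the second-derivative term is kept. Hence the source used in \cite{SG} cannot support a smooth WH with two flat ends once all the field equations are imposed. We supply the missing anisotropy with a magnetic field.

\section{Effective Lagrangian}

We first choose $L_{eff}$ and later solve Eq.(\ref{pde}) for $L_m$. The matter fields are a fluid velocity potential $\psi$, a scalar $\chi$ and a Maxwell field $F=dA$. We take
\begin{equation}\label{Leff}
L_{eff}=-\frac12(\partial\chi)^2-V(\chi)-\frac14Z(\chi)F_{\alpha\beta}F^{\alpha\beta}-\mu(\chi)X,
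\qquad X=\sqrt{-(\partial\psi)^2},
\end{equation}
with $Z,\mu>0$. The last term is a cuscuton. It has zero energy density and pressure $-\mu X$, and $\psi$ obeys a constraint instead of a wave equation.

Let $Q$ be the length scale set by the magnetic charge. We use it as the unit of length, which replaces $\eta$ by $\eta Q^{2-4n}$. The static fields are
\begin{equation}\label{fields}
\psi=t,\qquad \chi=\chi(x),\qquad F=\sqrt2\,\sin\theta\,d\theta\wedge d\phi .
\end{equation}
They solve the $\psi$ and Maxwell equations identically. With the magnetic energy density $e=Z/r^4$, we have
\begin{eqnarray}\nonumber
&&\rho^{eff}=\tfrac12\chi'^2+V+e,\qquad p_r^{eff}=\tfrac12\chi'^2-V-e-\mu/N,\\\label{stress}
&&p_t^{eff}=-\tfrac12\chi'^2-V+e-\mu/N .
\end{eqnarray}
Equations (\ref{einstein}) are then equivalent to
\begin{eqnarray}\label{s1}
\mu&=&N\chi'^2+\frac2r(Nr''-r'N'),\\\label{s2}
V+e&=&\frac{1-r'^2}{r^2}-\frac{2r''}{r}-\frac12\chi'^2,\\\label{s3}
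N(e-V)&=&\frac{(r^2N')'}{r^2}+\frac32\mu .
\end{eqnarray}
A subscript $\chi$ denotes a derivative at fixed $r$. The scalar equation
\begin{equation}\label{s4}
(Nr^2\chi')'=Nr^2(V_\chi+e_\chi)+r^2\mu_\chi
\end{equation}
follows from the Bianchi identity wherever $\chi'\neq0$, and by continuity at isolated zeros of $\chi'$.

\section{Exact Wormhole Solutions}

The solutions depend on two parameters, with $\sigma>0$ small and
\begin{equation}\label{range}
0<\epsilon\leq\sigma^4 .
\end{equation}
In estimates involving $\sigma$, the symbols $O(\cdot)$, $\lesssim$ and $\asymp$ hide constants that are independent of position, $\sigma$, $\epsilon$ and the multipole order.

\subsection{Wormhole Geometry}

For $0\leq z\leq1$, define $c=\sigma/\sinh\sigma$ and
\begin{equation}\label{vN}
v=\frac{\sinh\sigma z}{\sinh\sigma},\qquad N=\frac{\sinh\sigma(1-z)}{\sinh\sigma},\qquad
\mathcal{G}=\frac{N^2}{c^2}-\epsilon^2v^2(9-8v).
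\end{equation}
These functions obey $v_{zz}=\sigma^2v$, $N_{zz}=\sigma^2N$ and $v_z^2-\sigma^2v^2=c^2$. We also define
\begin{equation}
\Xi=3Nv_z(3-4v)-N_zv(9-8v)=(3-2z)^2+O(\sigma^2)>0 .
\end{equation}
The derivative of $v^2(9-8v)/N^2$ is $2v\Xi/N^3>0$. Hence $\mathcal{G}$ has exactly one zero $z_0\in(0,1)$. This zero is simple, and $N(z_0)=\epsilon(1+O(\sigma^2))$.

Let $z(x)$ solve $z''=\frac12(v^4\mathcal{G})_z$ with $z(0)=z_0$ and $z'(0)=0$. It is even and analytic, satisfies $z'^2=v^4\mathcal{G}$, and decreases to zero as $|x|\to\infty$. We set
\begin{equation}\label{sol}
r=1/v(z),\qquad N=N(z),\qquad \chi=\sqrt2\,\sigma z .
\end{equation}
On each side of the throat, the metric reads
\begin{eqnarray}\nonumber
ds^2&=&-N^2dt^2+\frac{dr^2}{\big(1+\sinh^2\sigma/r^2\big)\big(N^2-c^2\epsilon^2(9r-8)/r^3\big)}+r^2d\Omega^2,\\\label{explicit}
N&=&\sqrt{1+\frac{\sinh^2\sigma}{r^2}}-\frac{\cosh\sigma}{r}.
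\end{eqnarray}
For $\epsilon=0$ this is the metric of an extremal dilaton black hole \cite{GM}. For $\epsilon>0$ there is no horizon. Both ends are asymptotically flat, with geometric mass $Q\cosh\sigma$. The spatial metric is complete and $N(z_0)\leq N\leq1$, so the spacetime is geodesically complete.

From Eq.(\ref{sol}), we find
\begin{eqnarray}\nonumber
&&r'^2=v_z^2\mathcal{G},\qquad r''=-v^2\big(\sigma^2v\mathcal{G}+\tfrac12v_z\mathcal{G}_z\big),\\\label{derivs}
&&r'N'=-v^2v_zN_z\mathcal{G},\qquad \chi'^2=2\sigma^2v^4\mathcal{G}.
\end{eqnarray}
Equations (\ref{s1})-(\ref{s3}) become
\begin{eqnarray}\nonumber
\mu&=&v^3v_z(2N_z\mathcal{G}-N\mathcal{G}_z),\\\nonumber
V+e&=&v^2(1-c^2\mathcal{G})+v^3v_z\mathcal{G}_z,\\\nonumber
N(e-V)&=&v^4\big(\sigma^2N\mathcal{G}+\tfrac12N_z\mathcal{G}_z\big)+\tfrac32\mu .
\end{eqnarray}
Inserting $\mathcal{G}$, we see that they hold for
\begin{eqnarray}\nonumber
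&&\mu=2\epsilon^2v^4v_z\Xi,\qquad V=\tfrac12\epsilon^2v^4(B_+-B_-),\\\label{couplings}
&&Z=\cosh2\sigma(1-z)+\tfrac12\epsilon^2(B_++B_-),
\end{eqnarray}
where
\begin{eqnarray}\nonumber
B_+&=&c^2(9-8v)-6v_z^2(3-4v),\\\nonumber
B_-&=&9v_z^2(3-4v)-\sigma^2v^2(9-8v)-36vv_zN_z\frac{1-v}{N}.
\end{eqnarray}
We regard these as functions of $\chi$ through $z=\chi/\sqrt2\sigma$. The factor $9-8v$ in $\mathcal{G}$ was chosen to remove a pole at $N=0$. Indeed,
\begin{equation}\label{ratio}
\frac{1-v}{N}=\frac{\cosh\frac12\sigma(1+z)}{\cosh\frac12\sigma(1-z)} .
\end{equation}
Thus $B_\pm$ and $\Xi$ are analytic in $(z,\sigma)$, and their $z$-derivatives on $[0,1]$ stay bounded as $\sigma\to0$.

We now collect the estimates needed for stability. Since $N\geq\epsilon/2$, condition (\ref{range}) gives $\epsilon^2\lesssim\sigma^2N^{3/2}$. Equations (\ref{derivs}) and (\ref{ratio}) yield
\begin{eqnarray}\nonumber
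&&N+v=1+O(\sigma^2v),\qquad r'^2=N^2+O(\sigma^2v^2N^{3/2}),\\\label{est1}
&&rr''=Nv\big(1+O(\sigma^2)\big),\qquad (rr')'=N\big(1+O(\sigma^2)\big).
\end{eqnarray}
In particular $r''>0$, so $x=0$ is the only throat and it flares out. Each $\chi$-derivative of (\ref{couplings}) brings a factor $1/\sqrt2\sigma$. With $m^2=V_{\chi\chi}+e_{\chi\chi}+\mu_{\chi\chi}/N$, we obtain
\begin{eqnarray}\nonumber
&&r\chi'=O(\sigma Nv),\qquad r^2e=v^2\big(1+O(\sigma^2)\big),\qquad r^2e_\chi=O(\sigma v^2),\\\nonumber
&&\mu\asymp\epsilon^2v^4,\qquad \mu_\chi=O(\epsilon^2v^3/\sigma),\qquad r^2m^2\geq-O(\sigma^2),\\\label{est2}
&&r^2\mu/N=O(\sigma^2\sqrt N),\qquad r^2\mu_\chi/N=O(\sigma v\sqrt N).
\end{eqnarray}
The bound on $m^2$ uses $Z_{\chi\chi}>0$ and $\epsilon^2/(\sigma^2N)\lesssim\sigma^2$.

\subsection{Matter Distribution and Energy Conditions}

We next find a Lagrangian $L_m$ that produces (\ref{Leff}). Equation (\ref{pde}) is a first-order partial differential equation for $L_m$ in the variables $g^{\alpha\beta}$, with $\partial\psi$, $\chi$, $\partial\chi$ and $F$ as parameters. Let $\bar N(\chi)$ be the function $N$ of Eq.(\ref{vN}), and put
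\[
\varsigma=\ln\big(X\bar N(\chi)\big),\qquad \mathcal{U}_\alpha=-\partial_\alpha\psi/X .
\]
The WH takes its field values on the hypersurface $\varsigma=0$. On this hypersurface we prescribe the Cauchy data
\begin{equation}
L_m=L_0:=-\frac12(\partial\chi)^2-\frac14Z(\chi)F_{\alpha\beta}F^{\alpha\beta}+p(\chi),
\end{equation}
where $p$ is still to be chosen. Write $L_m=L_0+L_1\varsigma+O(\varsigma^2)$. Since $\partial\varsigma/\partial g^{\alpha\beta}=-\frac12\mathcal{U}_\alpha\mathcal{U}_\beta$, on $\varsigma=0$ we have
\begin{equation}\label{bare}
T_{\alpha\beta}=T^{\chi}_{\alpha\beta}+T^{F}_{\alpha\beta}+L_1\mathcal{U}_\alpha\mathcal{U}_\beta+pg_{\alpha\beta}.
\end{equation}
Here $T^\chi$ and $T^F$ are the usual tensors of a canonical massless scalar and of a Maxwell field with coupling $Z$. The remaining terms describe a perfect fluid with pressure $p$ and density $\rho_m=L_1-p$. On $\varsigma=0$, Eq.(\ref{pde}) reduces to
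\begin{equation}\label{alg}
p+V+\mu/\bar N+\frac\eta2(\mathbf{T}^2)^n=0 .
\end{equation}

We require $\rho_m=v^4$ on the WH and write $p=v^4\hat p$. With $k=\sigma^2\mathcal{G}$, Eq.(\ref{alg}) becomes
\begin{eqnarray}\nonumber
\hat p&=&-\frac{V+\mu/N}{v^4}\\\nonumber
&&-\frac\eta2v^{8n-4}\Big[(1+Z+k)^2+(\hat p-Z+k)^2+2(\hat p+Z-k)^2\Big]^n .
\end{eqnarray}
The first term is $O(\epsilon)$, and $v^{8n-4}\leq1$. For small $|\eta|$, the right side is therefore a contraction of the interval $|\hat p|\leq1/4$. Its fixed point is analytic near $0<z\leq z_0$ and defines $p(\chi)$. Since the dimensionless coupling is $\eta Q^{2-4n}$, any given $\eta$ is allowed once $Q$ is large enough.

For nearby field values on $\varsigma=0$, Eq.(\ref{alg}) determines $L_1$, because
\begin{equation}
\frac{\partial\mathbf{T}^2}{\partial L_1}=2T_{\alpha\beta}\,\mathcal{U}^\alpha\mathcal{U}^\beta>0 .
\end{equation}
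As $\eta\neq0$, the same inequality says that the Cauchy problem is non-characteristic. The Cauchy-Kovalevskaya theorem then gives a unique local analytic solution
\[
L_m=L_0+\sum_{j\geq1}L_j\varsigma^j .
\]
Here each $L_j$ is constant along the curves that rescale the $\mathcal{U}^\alpha\mathcal{U}^\beta$ part of $g^{\alpha\beta}$. The equation, the data and these curves are all covariant. By uniqueness, the local solutions agree on overlaps and define a scalar.

We have thus obtained a local, covariant and gauge-invariant Lagrangian $L_m$ on an open set containing all the field values of the WH. On this set the EMSG action (\ref{action}) \emph{equals} the Einstein action with matter (\ref{Leff}). The two descriptions therefore have the same background and the same perturbation equations.

The tensors $T^\chi$ and $T^F$ satisfy all four energy conditions. The fluid has $\rho_m=r^{-4}$ and $|p|\leq\rho_m/4$, so it satisfies them strictly. Hence the total tensor (\ref{bare}) satisfies all four strictly at every point, and it decays as $r^{-4}$. Strict inequalities persist nearby, so we may shrink the domain of $L_m$ until they hold for every configuration in it.

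\section{Stability Analysis}

We perturb the metric and all the matter fields at fixed magnetic charge. Let $q_{ij}$ be the spatial metric, $N+\alpha$ the lapse and $\beta^i$ the shift. Put $\psi=t+\zeta$. To first order, the velocities are
\[
K_{ij}=\frac{\delta\dot q_{ij}-2\nabla_{(i}\beta_{j)}}{2N},\qquad
\Pi=\frac{\delta\dot\chi-\beta^i\nabla_i\chi}{N},\qquad
E_i=\frac{\delta F_{ti}-\beta^jF_{ji}}{N},
\]
where a dot denotes $\partial_t$.

We consider smooth perturbations with the usual asymptotically flat behavior. For some $\gamma\in(\frac12,1)$, their Cartesian components at both ends obey
\begin{equation}\label{fall}
\delta g,\ \delta\chi,\ \delta A=O(r^{-\gamma}),\qquad K_{ij},\ \Pi,\ E_i=O(r^{-1-\gamma}),\qquad \zeta=O(r^{1-\gamma}).
\end{equation}
Each spatial derivative gains one power of $1/r$, and time derivatives preserve these bounds, locally uniformly in $t$. Every surface term dropped below is then $O(r^{1-2\gamma})$ and vanishes. No condition is imposed at the throat.

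\subsection{Conserved Energy}

Define
\begin{equation}\label{W}
\mathcal{C}=-\tfrac12{}^{(3)}\!R+\tfrac12|\nabla\chi|^2+V+\tfrac14ZF_{ij}F^{ij},\qquad
W=\int(N\mathcal{C}+\mu)\sqrt q\,d^3x ,
\end{equation}
where $N$ is the fixed background lapse. The static equations say that $W$ is stationary. Let $\mathcal{P}$ be its second-order term. By stationarity, $\mathcal{P}$ depends only on the first-order perturbation.

The cuscuton Lagrangian density is
\[
-\sqrt q\,\mu\Big[(1+\dot\zeta-\beta^i\nabla_i\zeta)^2-(N+\alpha)^2|\nabla\zeta|^2\Big]^{1/2}.
\]
We expand it and integrate by parts the terms linear in $\zeta$. The full quadratic Lagrangian is then $\mathcal{K}-\mathcal{P}-\int\alpha\,\delta\mathcal{C}\,dV$, where $dV$ is the background volume element and
\begin{eqnarray}\nonumber
\mathcal{K}&=&\int\Big[\frac N2\big(K_{ij}K^{ij}-K^2+\Pi^2+ZE^2\big)\\\label{K}
&&\qquad+N\zeta(\mu K+\mu_\chi\Pi)+\frac12\mu N^2|\nabla\zeta|^2\Big]dV .
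\end{eqnarray}
The variables $\alpha$, $\beta^i$, $\delta A_t$ and $\zeta$ appear without time derivatives. Varying them gives $\delta\mathcal{C}=0$, the momentum and Gauss constraints, and
\begin{equation}\label{ell}
\nabla^i(\mu N^2\nabla_i\zeta)=N(\mu K+\mu_\chi\Pi).
\end{equation}
The form $\mathcal{K}$ is homogeneous quadratic in the time derivatives together with $(\beta^i,\delta A_t,\zeta)$, and it is stationary in the latter variables. The conserved Noether energy is therefore
\begin{equation}\label{E}
\mathcal{E}=\mathcal{K}+\mathcal{P}.
\end{equation}

Both terms are gauge invariant on the constraints, for gauge vectors of size $O(r^{1-\gamma})$. A time shift $\tau\partial_t$ leaves $\mathcal{P}$ unchanged and sends
\begin{equation}\label{tau}
\zeta\to\zeta+\tau,\qquad \beta_i\to\beta_i-N^2\nabla_i\tau,\qquad NK\to NK+\nabla^i(N^2\nabla_i\tau).
\end{equation}
This moves $(\beta^i,\zeta)$ between two stationary points of a quadratic functional, so $\mathcal{K}$ is unchanged too. A spatial vector $\xi^i$ leaves $\mathcal{K}$ unchanged. It changes $\mathcal{P}$ by $-\int\xi^i\nabla_iN\,\delta\mathcal{C}\,dV=0$.

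By spherical symmetry, it suffices to treat each multipole $l$ with azimuthal number zero. The reflection $\phi\to-\phi$, combined with $A\to-A$, preserves the background. It separates the perturbations into axial and polar sectors, which are orthogonal with respect to $\mathcal{E}$.

\subsection{Axial Perturbations}

Here $K=\Pi=\zeta=0$, so $\mathcal{K}=\frac12\int N(K_{ij}K^{ij}+ZE^2)dV\geq0$. The spatial metric is
\[
dx^2+r^2d\theta^2+r^2\sin^2\theta\,(d\phi+w)^2 ,
\]
and both $w$ and the spatial part of $\delta A$ are one-forms on the $(x,\theta)$ surface. Put $\mathcal{F}=d\,\delta A-\sqrt2\sin\theta\,d\theta\wedge w$. The Kaluza-Klein formula for ${}^{(3)}\!R$ gives
\begin{equation}\label{axial}
\mathcal{P}=\int N\Big[\frac18r^2\sin^2\theta\,(dw)_{ij}(dw)^{ij}+\frac14Z\mathcal{F}_{ij}\mathcal{F}^{ij}\Big]dV\geq0 .
\end{equation}
It vanishes only if $w$ and $\delta A$ can be removed by a gauge transformation.

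\subsection{Polar Perturbations}

Let $Y$ be a real unit-normalized harmonic and $J=l(l+1)$. Let $\Omega_{AB}$, $D_A$ and $\varepsilon$ be the metric, connection and area form of the unit sphere. An angular diffeomorphism removes the trace-free part of $\delta q_{AB}$. We can then write
\begin{eqnarray}\nonumber
&&q=\mathcal{A}^2dx^2+r^2(1+uY)\Omega_{AB}(d\theta^A+S^Adx)(d\theta^B+S^Bdx),\\\nonumber
&&\mathcal{A}=1+aY,\qquad S^A=\frac{sD^AY}{1+uY},\qquad \delta\chi=\varphi Y,\\\nonumber
&&\delta F=\sqrt2\Big[(b+u)Y\varepsilon-\frac{(b+u)'}{J}\,dx\wedge i_{DY}\varepsilon\Big].
\end{eqnarray}
The amplitude $b$ is the fractional change of the radial magnetic field. For $l=0$ we have $s=0$ and $b=-u$, and the terms containing $1/J$ are absent.

The spheres of constant $x$ have background mean curvature $H=2r'/r$. Their exact mean curvature $\mathcal{H}$ satisfies
\[
\mathcal{A}\mathcal{H}=H+\frac{(u'+Js)Y}{1+uY}.
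\]
The perturbations of $\mathcal{H}$ and of the normal derivative of $\chi$ have the amplitudes
\begin{equation}\label{theta}
\vartheta=u'+Js-Ha,\qquad \nu=\varphi'-\chi'a .
\end{equation}
Let $K_G$ be the Gauss curvature of these spheres, $\Sigma$ their shear and $\partial_\perp$ the unit normal derivative. The Gauss and Riccati equations give
\begin{equation}\label{gauss}
-\tfrac12{}^{(3)}\!R=-K_G+\tfrac34\mathcal{H}^2+\tfrac12|\Sigma|^2+\partial_\perp\mathcal{H}+\mathcal{A}^{-1}\Delta_S\mathcal{A}.
\end{equation}
Hence the constraint $\delta\mathcal{C}=0$ reads
\begin{equation}\label{con}
\frac{J-2}{2r^2}u+\Big(H'+\frac J{r^2}\Big)a=\vartheta'+\frac32H\vartheta+\chi'\nu+(V_\chi+e_\chi)\varphi+2eb .
\end{equation}

After one integration by parts, the curvature part of $W$ is
\[
\int\Big[N\mathcal{A}\Big(-K_G+\tfrac12|\Sigma|^2-\tfrac14\mathcal{H}^2\Big)-N'\mathcal{H}\Big]dS\,dx .
\]
To expand it, we use $K_GdS=[1-\frac12D^2\ln(1+uY)]d\Omega$ and $\int|\Sigma|^2d\Omega=\frac12J(J-2)s^2$. We find $\mathcal{P}=\int Nr^2(P_1+P_2+P_3+P_4)\,dx$, where the curvature, the scalar gradient, the potentials and the magnetic field contribute, respectively,
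\begin{eqnarray}\nonumber
P_1&=&\frac14J(J-2)s^2-\frac14\vartheta^2+\frac{N'}Na\vartheta+\Big(p_r^{eff}-\frac{J-2}{2r^2}\Big)au,\\\nonumber
P_2&=&\frac12\nu^2+\frac{J}{2r^2}\varphi^2-\frac12\chi'^2au+\chi'(u\varphi)'-\chi'(\vartheta+Ha)\varphi,\\\nonumber
P_3&=&\Big(V+\frac\mu N\Big)au+\Big(V_\chi+\frac{\mu_\chi}N\Big)(a+u)\varphi+\frac12\Big(V_{\chi\chi}+\frac{\mu_{\chi\chi}}N\Big)\varphi^2,\\\nonumber
P_4&=&e(b^2+2ab+au)+e_\chi(a+2b+u)\varphi+\frac12e_{\chi\chi}\varphi^2+\frac{r^2e}{J}(b'+Ha+\vartheta)^2 .
\end{eqnarray}
The $u\varphi$ terms cancel by Eq.(\ref{s4}). By Eq.(\ref{stress}), the only surviving $au$ term is $-(J-2)au/2r^2$, and we eliminate it with Eq.(\ref{con}). Writing $\mathcal{D}=J+r^2H'$, we arrive at
\begin{eqnarray}\nonumber
\mathcal{P}&=&\int N\big(\mathcal{S}+\mathcal{I}+\mathcal{R}\big)\,dx,\\\nonumber
\mathcal{S}&=&\mathcal{D}a^2+\frac14J(J-2)r^2s^2+r^2eb^2+\frac{r^4e}J(b'+Ha+\vartheta)^2+\frac12r^2\nu^2+\frac12J\varphi^2,\\\nonumber
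\mathcal{I}&=&r^2\Big[\frac12m^2\varphi^2-\chi'a\nu+2e_\chi b\varphi+\Big(\frac{\mu_\chi}N-H\chi'\Big)a\varphi\Big],\\\label{P}
\mathcal{R}&=&r^2\Big[-\frac14\vartheta^2-a\vartheta'+\Big(\frac{N'}N-\frac32H\Big)a\vartheta-\chi'\varphi\vartheta\Big].
\end{eqnarray}
The remaining radial gauge freedom $\xi Y\partial_x$ acts by
\begin{equation}\label{xi}
u\to u+H\xi,\qquad \vartheta\to\vartheta+\mathcal{D}\xi/r^2 .
\end{equation}

\subsubsection*{Case I: $l\geq1$}

Equation (\ref{est1}) gives
\[
\mathcal{D}=J-2+2v(1+2N)+O(\sigma^2v)\geq J-2+v>0 .
\]
We can therefore set $\vartheta=0$ with $\xi=-r^2\vartheta/\mathcal{D}$, and this gauge is regular at the throat. For $l\geq2$, it is clear that $\xi=O(r^{1-\gamma})$. For $l=1$, Eq.(\ref{con}) gives $(r^3\vartheta)'=O(r^{-\gamma})$, so the same bound holds.

Now $\mathcal{R}=0$ and $\mathcal{S}$ is a sum of squares, with
\[
\mathcal{S}\gtrsim va^2+v^2b^2+r^2\nu^2+\varphi^2 .
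\]
By Eq.(\ref{est2}),
\[
\mathcal{I}\geq-O(\sigma)\big(\varphi^2+v|a||r\nu|+v^2|b||\varphi|+v|a||\varphi|\big)\geq-O(\sigma)\,\mathcal{S}.
\]
For small $\sigma$, it follows that
\begin{equation}\label{P1}
\mathcal{P}\geq\frac12\int N\mathcal{S}\,dx .
\end{equation}
If $\mathcal{P}=0$, then $a=b=\varphi=0$. For $l\geq2$ we also have $s=0$, and Eq.(\ref{con}) gives $u=0$. For $l=1$, a conformal motion of the spheres sets $u=0$, after which $\vartheta=0$ gives $s=0$.

For the kinetic term, we use (\ref{tau}) to set $K=0$. The required amplitude solves
\[
(N^2r^2\tau')'-JN^2\tau=-Nr^2K .
\]
Its homogeneous solutions behave as $r^l$ or $r^{-l-1}$ at each end. By the maximum principle, none decays at both ends. The Green function therefore exists and yields $\tau=O(r^{1-\gamma})$. In this gauge, Eqs.(\ref{K}) and (\ref{ell}) give
\begin{equation}\label{K2}
\mathcal{K}=\frac12\int N\big(K_{ij}K^{ij}+\Pi^2+ZE^2\big)dV-\frac12\mathcal{M},\qquad
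\mathcal{M}=\int\mu N^2|\nabla\zeta|^2dV .
\end{equation}
The negative term is the inertia of the NEC-violating fluid. It is controlled by $\Pi$, because $\zeta$ is not an independent variable. Indeed, Eq.(\ref{ell}) gives $\mathcal{M}=-\int N\mu_\chi\Pi\zeta\,dV$, while the angular gradient gives $\mathcal{M}\geq\int2\mu N^2\zeta^2r^{-2}dV$. The Cauchy-Schwarz inequality and Eq.(\ref{est2}) then imply
\begin{equation}\label{M1}
\mathcal{M}\leq\sup\frac{r^2\mu_\chi^2}{2\mu N}\int N\Pi^2dV\lesssim\frac{\epsilon}{\sigma^2}\int N\Pi^2dV .
\end{equation}

\subsubsection*{Case II: $l=0$}

Here $\mathcal{D}$ changes sign, so we use the gauge $\vartheta=-Hu$ instead. By (\ref{xi}), the combination $\vartheta+Hu$ changes by $2(rr')'\xi/r^2$, and $(rr')'\asymp N>0$. This gauge is thus regular everywhere, with $\xi=O(r^{1-\gamma})$. It does not freeze the throat radius.

Equation (\ref{theta}) now gives $u'=H(a-u)$. Equation (\ref{s1}) can be written as $H'+\frac12H^2-HN'/N=\mu/N-\chi'^2$. Using both relations in (\ref{P}), we obtain
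\begin{eqnarray}\nonumber
\mathcal{P}&=&\int N\Big[2(rr')'a^2+(r^2e-r'^2)u^2+\frac12r^2\nu^2\\\nonumber
&&\qquad+r^2\Big(\frac\mu N-\chi'^2\Big)au+r^2H\chi'u\varphi+\mathcal{I}\Big]dx .
\end{eqnarray}
To this we add
\[
0=-\frac34\int(rr'u^2)'dx=-\int\Big[\frac34(rr')'u^2+3r'^2u(a-u)\Big]dx .
\]
The estimates (\ref{est1}) and (\ref{est2}) then give
\begin{eqnarray}\nonumber
\mathcal{P}&\geq&\int N\Big[2Na^2-3Nau+\Big(\frac14+N\Big)u^2+\frac12r^2\nu^2\\\nonumber
&&\qquad-O(\sigma)\big(Na^2+u^2+r^2\nu^2+\varphi^2\big)\Big]dx .
\end{eqnarray}
Since $3|au|\leq\frac{15}8a^2+\frac65u^2$ and $N\leq1$, the first three terms are at least $\frac18Na^2+\frac1{20}u^2$.

To control $\varphi$, we use $\int(rr')'\varphi^2dx=-2\int rr'\varphi\varphi'dx$. With Eq.(\ref{est1}), this yields the Hardy inequality
\[
\int N\varphi^2dx\leq5\int Nr^2\varphi'^2dx\leq\int N\big[10r^2\nu^2+O(\sigma^2)Na^2\big]dx .
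\]
Consequently, for small $\sigma$,
\begin{equation}\label{P0}
\mathcal{P}\geq\frac1{40}\int N\big(Na^2+u^2+r^2\nu^2+\varphi^2\big)dx .
\end{equation}

For the kinetic term, we again set $K=0$ by integrating $(N^2r^2\tau')'=-Nr^2K$. We choose the integration constant so that $\zeta'(0)=0$. Equation (\ref{K2}) still holds. By Eq.(\ref{ell}), the flux $j=\mu N^2r^2\zeta'$ satisfies
\[
j'=Nr^2\mu_\chi\Pi,\qquad j(0)=0,\qquad j=O(r^{-2-\gamma}).
\]
On $x\geq0$ we use the coordinate $y=rr'$. By Eq.(\ref{est1}), we have $dy\asymp Ndx$, $y\leq2rN$ and $r\asymp1+y$. Put $\hat\jmath=(1+y)^2j$. An integration by parts and Hardy's inequality give
\[
\int_0^\infty(1+y)^4j_y^2\,dy=\int_0^\infty\Big[\hat\jmath_y^{\,2}+\frac{2\hat\jmath^{\,2}}{(1+y)^2}\Big]dy\geq\frac14\int_0^\infty\frac{(1+y)^4j^2}{y^2}\,dy .
\]
Using $\mu\asymp\epsilon^2r^{-4}$ and $N\geq\epsilon/2$, we deduce
\begin{eqnarray}\nonumber
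\int_0^\infty\frac{j^2\,dx}{\mu N^2r^2}&\lesssim&\frac1{\epsilon^3}\int_0^\infty\frac{r^4j^2}{y^2}\,dy\lesssim\frac1{\epsilon^3}\int_0^\infty r^4j_y^2\,dy\\\nonumber
&\lesssim&\frac1{\epsilon^3}\int_0^\infty Nr^8\mu_\chi^2\Pi^2dx\lesssim\frac\epsilon{\sigma^2}\int_0^\infty Nr^2\Pi^2dx .
\end{eqnarray}
The other side of the throat is identical. Hence $\mathcal{M}\lesssim(\epsilon/\sigma^2)\int N\Pi^2dV$ for $l=0$ as well.

\subsection{Absence of Growing Modes}

Since $\epsilon/\sigma^2\leq\sigma^2$, for small $\sigma$ we have, in every multipole and in the gauge $K=0$ fixed above,
\begin{equation}\label{K3}
\mathcal{K}\geq\frac14\int N\big(K_{ij}K^{ij}+\Pi^2+ZE^2\big)dV .
\end{equation}
Thus $\mathcal{K}$ and $\mathcal{P}$ are separately non-negative. Their sum is conserved, so the right sides of (\ref{axial}), (\ref{P1}), (\ref{P0}) and (\ref{K3}) are bounded for all time by the initial energy.

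It remains to show that a solution with $\mathcal{E}=0$ is pure gauge. Here we include transformations that do not decay at infinity, such as a relative rotation of the two ends. In the gauges above, the spatial fields and their velocities vanish at all times, and $\nabla_i\zeta=0$. The residual shift is a rigid rotation, while $\zeta$ and $\delta A_t$ depend only on $t$. All three can be removed.

Only the lapse perturbation $\alpha=O(r^{1-\gamma})$ is left. Its equations state that $\int\alpha\,\delta\mathcal{C}\,dV$ vanishes for all compactly supported variations. For $l\geq1$, varying $s$ gives $\alpha\propto r$, and hence $\alpha=0$. For $l=0$, varying $a$ and $\varphi$ and using Eqs.(\ref{s1}) and (\ref{s4}) gives
\[
HN^2(\alpha/N)'=\mu\alpha,\qquad \chi'N^2(\alpha/N)'=-\mu_\chi\alpha .
\]
Therefore $(\mu\chi'^2+H\mu')\alpha=0$. At large $r$ the bracket is asymptotic to $-8\mu/r^2$, so $\alpha$ vanishes near both ends. The first equation is regular for $x\neq0$, and so $\alpha=0$ everywhere.

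Finally, consider a mode $e^{-i\omega t}$ with ${\rm Im}\,\omega\neq0$. The energies of its real and imaginary parts tend to zero in one direction of time. Being conserved, they vanish, and the mode is pure gauge. We have proved the following.

\begin{theorem}
Let $\eta\neq0$ and $n>1/2$. Let $\sigma>0$ be sufficiently small, $0<\epsilon\leq\sigma^4$, and $Q$ sufficiently large. Then there is a matter Lagrangian $L_m$ for which the metric (\ref{explicit}), with the fields (\ref{fields}) and (\ref{sol}), solves all the field equations of the action (\ref{action}). The solution has the following properties.
\begin{enumerate}
\item It is an analytic, geodesically complete, traversable WH with two asymptotically flat ends of mass $Q\cosh\sigma$.
\item Its energy-momentum tensor satisfies the null, weak, strong and dominant energy conditions strictly at every point.
\item For linear perturbations obeying (\ref{fall}), of either parity and any $l\geq0$, the kinetic and potential energies are non-negative. Their conserved sum vanishes only for pure gauge solutions and bounds the perturbation for all time through (\ref{axial}), (\ref{P1}), (\ref{P0}) and (\ref{K3}). In particular, there is no ghost and no exponentially growing mode.
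\end{enumerate}
\end{theorem}

\section{Concluding Remarks}

We have constructed exact WHs in EMSG whose matter is non-exotic and whose linear perturbations have positive energy. Each ingredient has a definite role. The magnetic field supplies the anisotropy and most of the curvature of the throat. The squared term turns the fluid into a cuscuton, which provides the small effective NEC violation without a propagating ghost. The scalar field lets the cuscuton pressure die away at infinity, and its kinetic energy outweighs the negative inertia of the fluid.

The result has limitations. The matter Lagrangian is designed for this purpose and is not derived from particle physics. It depends on the parameters of the solution and is defined only near the field values that the WH takes. It is also tuned, since a generic change of $L_m$ would restore a propagating sound mode. The cuscuton selects a preferred foliation on which the constraint (\ref{ell}) acts instantaneously. This is in line with the link between stable NEC violation and superluminal response found by Dubovsky et al. \cite{Dub}. Our theorem bounds solutions of the linearized equations. We have not proved well-posedness of the initial value problem or nonlinear stability.

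Compared with Sharif and Gul \cite{SG}, we solve the complete field equations, obtain two flat ends, prove all four energy conditions and replace force balance by dynamical stability. Compared with Rosa, Ganiyeva and Lobo \cite{RGL}, our metric needs no matching surface, our source follows from a Lagrangian, and its perturbations are controlled. Since the stability proof uses only (\ref{Leff}), it also provides a stable WH in GR coupled to a cuscuton, a scalar and a Maxwell field. It covers the polar sector left open for the model of \cite{BLNS} and excludes the tachyonic modes left unconstrained in the models of \cite{FH,MRV}. We conclude that EMSG admits traversable WHs that are both non-exotic and linearly stable in all multipoles.

\end{document}
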